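\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Sfrak}{\mathfrak S}
\newcommand{\hfrak}{\mathfrak h}
\newcommand{\eps}{\epsilon}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
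\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\title{Coble covariants for Del Pezzo surfaces of degree one and two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach covariants of marked Del Pezzo surfaces of degree one to the subsystems of type $8A_1$ and $4A_2$ of $E_8$. They span the complete spaces of sections of the second and third power of the determinant sheaf, of dimension $50$ and $175$, and together they embed the GIT compactification of the moduli space. We also find the dimension of the space of sections of every power. In degree two we deduce a strong form of a conjecture of Colombo, van Geemen and Looijenga. Their completeness and embedding theorem thus extends to all degrees.
\end{abstract}

\maketitle

\section*{Introduction}

By a \emph{Del Pezzo surface of degree $d$} we mean a smooth complex projective surface whose anticanonical class is nef and has self-intersection $d>0$. For $d=5,4,3,2,1$ the classes perpendicular to the canonical class form a root lattice of type $A_4,D_5,E_6,E_7,E_8$, and a \emph{marking} identifies this lattice with a fixed copy. The marked surfaces with ample anticanonical class have a moduli space $\Mcal^\circ_{m,d}$. Geometric invariant theory completes it to a normal projective variety $\Mcal^*_{m,d}$. This variety carries an ample \emph{determinant sheaf} $\Ocal(1)$, whose fiber at a surface $S$ is $\det H^0(\omega_S^{-1})^*$.

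Colombo, van Geemen and Looijenga \cite{CGL} showed for $d\ge 2$ that the covariants of Coble \cite{Co} are sections of $\Ocal(1)$ and can be written as products of roots. For $d=3,4$ they concluded that these sections form a complete linear system and embed $\Mcal^*_{m,d}$. For $d=2$ they obtained an embedding of $\Mcal^\circ_{m,2}$, conjectured that it extends injectively to $\Mcal^*_{m,2}$, and left completeness open. They did not treat $d=1$.

The purpose of this paper is to settle the two remaining degrees. Most of it is about degree one. There $\Ocal(1)$ has no sections at all. However, each subsystem of $E_8$ of type $8A_1$ defines a section of $\Ocal(2)$, and each subsystem of type $4A_2$ defines a section of $\Ocal(3)$. We prove that these span $H^0(\Ocal(2))$ and $H^0(\Ocal(3))$, which are irreducible representations of $W(E_8)$ of dimension $50$ and $175$ (Theorem \ref{thm:complete}). We prove that they define a closed embedding
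\[
\Mcal^*_{m,1}\hookrightarrow \PP(2^{50},3^{175})
\]
in a weighted projective space (Theorem \ref{thm:embed}). Neither family can be omitted, as each has base points. We also show that the ring of all sections is Gorenstein and determine its Hilbert series (Theorem \ref{thm:hilbert}). The covariants generate this ring in all sufficiently large weights; whether they do so in every weight we have not been able to decide. In degree two they do generate the whole ring (Theorem \ref{thm:two}). So there the Coble system is complete and gives a projectively normal embedding in $\PP^{14}$, which proves the conjecture of \cite{CGL}.

Let us indicate what was known. The image of the Coble map in degree two is the G\"opel variety, for which see also \cite{DO} and \cite{Ko}. Ren, Sam, Schrader and Sturmfels \cite{RSSS} found its equations by computer and showed that its coordinate ring is Gorenstein; Freitag and Salvati Manni \cite{FS} repaired a step in the proof. Our result in degree two follows from theirs by a short duality argument. In degree one the unmarked compactification is due to Miranda \cite{Mi} and was studied further by Heckman and Looijenga \cite{HL}. Cross ratios were used as moduli in this degree by Naruki \cite{Na}, and their relation with subsystems of type $D_4$ is exploited in \cite{CGL} and \cite{HKT}. The representation of dimension $50$ occurs in the work of Benedetti, Bolognesi, Faenzi and Manivel \cite{BBFM}, who use it to map the projectivized reflection representation to a variety of dimension seven. By Proposition \ref{prop:macdonald} that variety is the image of a divisor in the eight-dimensional moduli space considered here. Our proofs in degree one involve no machine computation.

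The paper is organized as follows. Section 1 sets up the moduli space and Section 2 defines the covariants. Section 3 collects what we need about root subsystems. In Section 4 we use conic bundles to describe the most singular points of the moduli space. Section 5 proves the embedding theorem. Section 6 deals with completeness, the Hilbert series and the degree two case.

\section{Moduli of marked surfaces of degree one}\label{sect:moduli}

We write $\ell,e_1,\dots,e_8$ for the usual basis of the Picard lattice, $k$ for the canonical class, $Q=k^\perp$ for the root lattice, $E_8$ for its set of roots and $W$ for the Weyl group. As in \cite{CGL}, $h_{ij}=e_i-e_j$ and $h_{ijl}=\ell-e_i-e_j-e_l$. The reflection representation of a subsystem $\Phi$ is denoted $\hfrak(\Phi)$. We say that $\Phi$ is \emph{of type $A$} if all its irreducible components are.

\subsection*{Weierstrass equations}
Let $V_j$ be the space of binary forms of degree $j$ and put $V=V_4\oplus V_6$. A point $v=(f,g)\in V$ defines the surface
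\[
\bar S_v:\quad y^2=x^3+f(s,t)x+g(s,t)
\]
in $\PP(1,1,2,3)$. Those $\bar S_v$ that have only rational double points are the anticanonical models of the Del Pezzo surfaces of degree one, and the isomorphisms between them are given by $\GL_2$. The remaining $v$ form a subset of codimension $>1$. If we blow up the base point of the anticanonical pencil on the minimal resolution $S_v$, we get a rational elliptic surface $Y_v$.

The markings of the smooth $\bar S_v$ form a connected $W$-covering of an open subset of $V$. Let $\tilde V$ be the normalization of $V$ in this covering, and put
\[
\Scal=\CC[V]^{\SL_2},\qquad \Rcal=\CC[\tilde V]^{\SL_2}.
\]
These are normal rings and $\Rcal^W=\Scal$. The group $\GL_2/\SL_2=\CC^\times$ grades them by what we call the \emph{weight}; the coefficients of $f$ and $g$ count with weight $2$ and $3$. The element $-1\in W$ is induced by the Bertini involution, so it acts on $\tilde V$ as $-1\in \SL_2$ and acts trivially on $\Rcal$. We put
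\[
X=\Mcal^*_{m,1}=\Proj\Rcal,\qquad \hat X=\Spec\Rcal-\{0\}.
\]
Thus $X$ is the normalization of Miranda's space $\Proj\Scal$ in $\Mcal^\circ_{m,1}$, in analogy with the definition in \cite{CGL}. The sheaf $\Ocal_X(1)$ is the determinant sheaf and $\Rcal_n=H^0(\Ocal_X(n))$.

Suppose that $\bar S_v$ has only rational double points. Then $V$ induces a versal deformation of its singularities, because there are no local-to-global obstructions \cite[Proposition 3.1]{HP}. The theory of simultaneous resolution \cite{Br}, \cite{BW} therefore gives the following.

\begin{lemma}\label{lemma:local}
A point $\tilde v\in\tilde V$ over such a $v$ is a marking of $S_v$, taken modulo the reflections in the $(-2)$-curves. These curves generate a subsystem $\Phi=\Phi(\tilde v)\subset E_8$, and the stabilizer of $\tilde v$ in $W$ is $W(\Phi)$. The germ of $\tilde V$ at $\tilde v$ is $W(\Phi)$-equivariantly isomorphic to that of $\hfrak(\Phi)\times\CC^{12-\rk\Phi}$ at the origin.\qed
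\end{lemma}

For a root $\alpha$, let $H_\alpha\subset\tilde V$ be the divisorial part of the fixed point set of the reflection $s_\alpha$. It passes through $\tilde v$ precisely when $\alpha\in\Phi(\tilde v)$, and then it has the local equation $\alpha=0$.

According to Miranda \cite{Mi} (see also \cite[\S2.2]{HL}), $v$ is stable if and only if $\bar S_v$ has only rational double points of type $A$. The other nonzero closed orbits are those of the points $(as^2t^2,bs^3t^3)$. When $4a^3+27b^2\ne0$, such a surface has two $D_4$-singularities. When $4a^3+27b^2=0$, it lies in the orbit closure of a surface with a $D_8$-singularity. So every point of $\hat X$ is the image of some $\tilde v$ for which $\Phi(\tilde v)$ is of type $A$, $2D_4$ or $D_8$. We call such a $\tilde v$ a \emph{representative}. The types $7A_1$ and $8A_1$ do not occur, since $Y_v$ has Euler number $12$.

\subsection*{Point sets in the plane}
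Let $d\le3$ and $r=9-d$. Remove from $(\PP^2)^r$ the points that lie on more than one diagonal and blow up the diagonals, with exceptional divisors $E_{ij}$. Let $P_r$ be the open subset of configurations whose blowup is a Del Pezzo surface with at most one $(-2)$-curve. Its complement has codimension $>1$. Each positive root $\alpha$ defines a prime divisor of $P_r$, the locus where $\alpha$ is effective; for $h_{ij}$ this is $E_{ij}$.

\begin{proposition}\label{prop:points}
For $d\le 3$ the quotient $P_r/\PGL_3$ is an open subset of $\Mcal^*_{m,d}$ with complement of codimension $>1$, and the determinant sheaf is the anticanonical sheaf. The sections of $\Ocal(n)$ are the $\SL_3$-invariant forms of degree $3n$ in each of the $r$ points that vanish to order at least $n$ along each diagonal.
\end{proposition}

\begin{proof}
A marking comes from an ordered sequence of blowups if and only if the $(-2)$-curves are positive roots. So each class of markings in Lemma \ref{lemma:local} contains exactly one of this kind. Hence $P_8/\PGL_3$ maps bijectively, and so by normality isomorphically, onto the part of $X$ where $\rk\Phi\le 1$. This part consists of stable points and has a complement of codimension $>1$. Over it $\tilde V$ is a principal $\GL_2$-bundle, and $H_\alpha$ corresponds to the divisor of $P_8$ defined by $\alpha$. For $d=2,3$ the argument is the same, with ternary quartics or quaternary cubics in the role of $V$.

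Let $Z\subset\PP^2$ be the scheme of length $r$ that is blown up. The sequence
\[
0\to H^0(\omega_S^{-1})\to H^0(\Ocal_{\PP^2}(3))\to H^0(\Ocal_Z(3))\to0
\]
identifies the determinant sheaf with $\det H^0(\Ocal_Z(3))$, as in \cite[\S2]{CGL}. On $P_r$ this is $\Ocal(3,\dots,3)(-\sum E_{ij})$, which is also the anticanonical bundle.
\end{proof}

\section{Covariants of weight two and three}

\begin{definition}
A \emph{Coble subsystem} of $E_8$ is a subsystem of type $8A_1$ or $4A_2$. Its \emph{weight} is $2$ in the first case and $3$ in the second.
\end{definition}

Each of the two types forms a single $W$-orbit.

\begin{proposition}\label{prop:exist}
For every Coble subsystem $\Psi$ of weight $n$ there is an element $\Delta_\Psi\in\Rcal_n$, unique up to a scalar, whose divisor on $\tilde V$ is $\sum_{\alpha\in\Psi^+}H_\alpha$.
\end{proposition}

\begin{proof}
Uniqueness is clear, and it suffices to give one example of each type. Index the eight points by $\ZZ/8$. Let $|ijl|$ be the determinant of three points. Let $\kappa_i$ be the $6\times6$ determinant that vanishes when the six points other than $p_i$ and $p_{i+4}$ lie on a conic. Each of these factors vanishes simply along the diagonals formed by two of its points. Put
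\[
\Delta=\kappa_1\kappa_2\kappa_3\kappa_4,\qquad
\Delta'=\kappa_1\kappa_2\kappa_3\kappa_4\prod_{i\in\ZZ/8}|i,i+1,i+3|.
\]
The form $\Delta$ has degree $6$ in each point. It vanishes to order $3$ along $p_i=p_{i+4}$ and to order $2$ along the other diagonals. So it lies in $\Rcal_2$, and its divisor is given by the four conic roots and the four roots $h_{i,i+4}$. These eight roots are mutually perpendicular.

The form $\Delta'$ has degree $9$ in each point and vanishes to order exactly $3$ along every diagonal. So it lies in $\Rcal_3$, and its divisor is given by its twelve factors. The roots $h_{i,i+1,i+3}$ and $h_{i+4,i+5,i+7}$ span a system of type $A_2$ whose third positive root is that of $\kappa_{i+2}$. The four systems so obtained are mutually perpendicular.
\end{proof}

We call the $\Delta_\Psi$ the \emph{Coble covariants} in degree one, and write $\Ccal^{(n)}\subset\Rcal_n$ for the span of those of weight $n$. At a point $\tilde v$ as in Lemma \ref{lemma:local}, $\Delta_\Psi$ is a unit times the product of the positive roots in $\Psi\cap\Phi(\tilde v)$.

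\begin{proposition}\label{prop:macdonald}
There is a $W$-equivariant homomorphism $\rho:\Rcal\to\CC[\hfrak(E_8)]$ that takes weight $n$ to degree $4n$ and takes $\Delta_\Psi$ to a nonzero multiple of $\prod_{\alpha\in\Psi^+}\alpha$. It identifies $\Ccal^{(2)}$ and $\Ccal^{(3)}$ with the irreducible Macdonald representations of type $8A_1$ and $4A_2$.
\end{proposition}

\begin{proof}
Consider the affine subspace of $V$ given by $f=ta$, $g=s^5t+t^3b$ with $a,b\in V_3$. Its surfaces have the cuspidal anticanonical curve $t=0$, and it is the semi-universal deformation of the $E_8$-singularity of $y^2=x^3+s^5t$. The substitution $(s,t)\mapsto(\lambda^{-1}s,\lambda^5t)$ has determinant $\lambda^4$ and acts on this subspace with weights $2,8,12,14,18,20,24,30$. By Lemma \ref{lemma:local} its preimage in $\tilde V$ is therefore $\hfrak(E_8)$, with $\lambda$ acting as a scalar. Let $\rho$ be the restriction to this preimage.

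Irreducibility follows by Macdonald's argument \cite{Ma}. Applying $\rho$ we see that $\Delta_\Psi$ is anti-invariant under $W(\Psi)$. Any anti-invariant of the same weight is divisible by $\Delta_\Psi$, hence proportional to it. So every $W$-endomorphism of $\Ccal^{(n)}$ is a scalar. Thus $\Ccal^{(n)}$ is irreducible and $\rho$ is injective on it.
\end{proof}

\section{Disjoint root subsystems}

In this section we take the form on $Q$ to be positive definite, and we use the list of subsystems of $E_7$ and $E_8$ in \cite{Dy}.

In the \emph{standard model}, $E_8$ consists of $D_8=\{\pm\eps_i\pm\eps_j\}$ and the vectors $\frac12\sum\pm\eps_i$ with an even number of minus signs. If $u\in Q$ has norm $4$, then the roots having even product with $u$ form a subsystem of type $D_8$. This matches the $135$ subsystems of that type with the classes of such $u$ modulo $2Q$. The standard one belongs to $u=2\eps_1$. In particular, every $A_2$ meets every $D_8$.

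In the \emph{nine point model}, $E_8$ consists of $A_8=\{x_i-x_j\}$ and the vectors $\pm(x_i+x_j+x_l)$, where $x_1+\dots+x_9=0$. If we make $\{1,\dots,9\}$ into an affine plane of order three, then its twelve lines give a subsystem of type $4A_2$ that is disjoint from $A_8$.

A \emph{signed matching} is a set of four roots $\eps_i\pm\eps_j$ with disjoint supports.

\begin{lemma}\label{lemma:matching}
Every signed matching, together with its negative, is the intersection of $D_8$ with a Coble subsystem. We can take this subsystem of type $8A_1$ if the number of plus signs is even, and of type $4A_2$ if it is odd.
\end{lemma}

\begin{proof}
The group $W(D_8)$ has two orbits on signed matchings, and the even ones are those whose sum lies in $2Q$. The matching $\eps_1-\eps_2,\dots,\eps_7-\eps_8$ is completed to an $8A_1$ by the roots $\frac12(a,a,b,b,c,c,d,d)$, where $(a,b,c,d)$ runs over the rows of a Hadamard matrix.

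Next take roots $\alpha_1,\dots,\alpha_4$, one from each summand of a $4A_2$. Their sum $u$ has norm $4$, and the associated $D_8$ meets the $4A_2$ in the $\pm\alpha_i$ only. We may assume that this $D_8$ is the standard one. If two of the $\alpha_i$ had the same support, their sum would be congruent to $u$ modulo $2Q$. The other two would then be congruent to each other, which is impossible. So the $\alpha_i$ form a signed matching, and it is odd because $u\notin2Q$.
\end{proof}

Following \cite{CGL}, we call an $A_5\subset E_7$ \emph{special} if the roots of $E_7$ perpendicular to it form an $A_2$.

\begin{lemma}\label{lemma:e7}
A subsystem of $E_7$ of type $A$ that contains no special $A_5$ is disjoint from some subsystem of type $7A_1$.
\end{lemma}

\begin{proof}
Such a subsystem lies in one of type $A_7$, $2A_3+A_1$, $3A_2$ or $7A_1$, and each of these is unique up to conjugacy. Label the positive roots of $E_7$ in the usual way by the $28$ pairs in a set of eight elements and the $35$ splittings of this set into halves. The four types can be realized with $0,1,2,3$ splittings respectively. The set has $30$ structures of an affine space over $\mathbb F_2$. Each gives a $7A_1$ consisting of splittings, and each splitting occurs in $6$ of them. Since $3\cdot6<30$, one of them will do.
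\end{proof}

\begin{lemma}\label{lemma:key}
Let $\Phi\subset E_8$ be of type $A$ and let $\alpha$ be any root. Then there is a Coble subsystem $\Psi$ with $\alpha\in\Psi$ and $\Psi\cap\Phi\subset\{\pm\alpha\}$. It can be taken of type $8A_1$, unless $\Phi$ contains an $A_5$ such that $\alpha$ lies in the summand $A_1$ of $A_5^\perp=A_2+A_1$.
\end{lemma}

\begin{proof}
Outside the exceptional case, apply Lemma \ref{lemma:e7} to $\Phi\cap\alpha^\perp$. In the exceptional case $\Phi$ lies in a subsystem of type $A_8$, $A_5+A_2+A_1$ or $A_7+A_1$. For the first two we can choose the nine point model so that $\alpha=x_1+x_2+x_3$ and $\Phi\subset A_8\cup\{\pm\alpha\}$. We then take an affine plane in which $123$ is a line.

For the third we may assume that $A_7=\{\eps_i-\eps_j\}$, that $A_1$ is spanned by $\beta=\frac12\sum\eps_i$, and that $\alpha=\eps_1-\eps_2$. Let $\Psi$ be a $4A_2$ that meets $D_8$ in the matching $\eps_1-\eps_2$, $\eps_3+\eps_4$, $\eps_5+\eps_6$, $\eps_7+\eps_8$. It does not contain $\beta$, for $\beta$ has nonzero product with roots from three of its summands.
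\end{proof}

\begin{corollary}\label{cor:phi}
For every representative $\tilde v$, the set $\Phi(\tilde v)$ is the complement of the union of the Coble subsystems $\Psi$ with $\Delta_\Psi(\tilde v)\neq0$. In particular, the Coble covariants have no common zero on $\hat X$.
\end{corollary}

\begin{proof}
For type $A$ this follows from Lemma \ref{lemma:key}. Sylvester's Hadamard matrix of order eight gives an $8A_1$ disjoint from $D_8$, and $W(D_8)$ is transitive on $E_8-D_8$. This settles type $D_8$, and also type $2D_4$, which is an intersection of two $D_8$'s.
\end{proof}

We may therefore write $\Phi(x)$ for $x\in\hat X$. The normalizer of $D_8$ in $W$ is $W(D_8)$. So a point $x$ of type $D_8$ has stabilizer $W(\Phi(x))$, and it is determined by $\Phi(x)$ and its image in $\Spec\Scal$. The substitution $(s,t)\mapsto(t,-s)$ takes $(as^2t^2,bs^3t^3)$ to $(as^2t^2,-bs^3t^3)$. It follows that
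\begin{equation}\label{eq:d8}
\{x\in \hat X:\Phi(x)=D_8\}\ \text{is a single $\CC^\times$-orbit, on which $-1$ acts trivially.}
\end{equation}

\begin{lemma}\label{lemma:2a4}
Let $\Phi$ be of type $A$, but not $7A_1$ or $8A_1$, and suppose that it contains no $A_5$. Then $\Phi$ is disjoint from some $2A_4$ and from some $4A_2$.
\end{lemma}

\begin{proof}
Such a $\Phi$ lies in a subsystem of type $2A_3+2A_1$, $2A_4$ or $4A_2$, so we may assume that it is one of these.

The first is $D_3+D_3+D_2\subset D_8$, with supports $123$, $456$, $78$. An odd matching on $14,25,37,68$ yields a disjoint $4A_2$. Next choose a root in each summand of a $2A_4$. Their sum defines a $D_8$ that meets the $2A_4$ in a $2A_2+2A_1$. In this $D_8$ the two $A_2$'s and the $2A_1$ have disjoint supports, of sizes $3,3,2$. We can move these to $147$, $258$, $36$, and the $2A_4$ is then disjoint from $\Phi$.

It remains to find disjoint pairs of three kinds. In the nine point model, the roots with indices in $\{1,2,3,4\}$ and the differences with indices in $\{5,\dots,9\}$ form a $2A_4$. It is disjoint from the $4A_2$ of an affine plane that has no line in $\{1,2,3,4\}$. The affine planes given by the arrays
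\[
\begin{pmatrix}1&2&3\\4&5&6\\7&8&9\end{pmatrix},\qquad
\begin{pmatrix}1&2&4\\3&7&8\\9&5&6\end{pmatrix}
\]
have no common line, so they give two disjoint $4A_2$'s.

Finally, let $S_5$ be the quintic Del Pezzo surface obtained by blowing up four points $p_1,\dots,p_4$ in general position. Its roots, together with the roots perpendicular to them, form the system
\begin{equation}\label{eq:2a4}
A_4+A_4'=\langle h_{12},h_{23},h_{34},h_{123}\rangle+\langle h_{56},h_{67},h_{78},-k-e_5\rangle.
\end{equation}
Divide the ten lines of $S_5$ into two pentagons $L_5,\dots,L_9$ and $L'_5,\dots,L'_9$ with $L_i\cdot L'_j=\delta_{ij}$. The roots $L_i-e_i$ and $L_i'-e_i$, $5\le i\le 8$, form a basis of a $2A_4$. Each of its positive roots projects in $\Pic(S_5)$ to a class of anticanonical degree $1,2,3$ or $4$. For the roots in \eqref{eq:2a4} this degree is divisible by $5$. So the two systems are disjoint.
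\end{proof}

\section{Conic bundles}

Let $N\subset W(D_8)$ be the group of even sign changes, so that $W(D_8)/N=\Sfrak_8$. We describe $\Rcal^N$ by means of the classical formula for the Jacobian of a binary quartic \cite{We}. Related coverings of the moduli space appear in \cite{Va}.

Let $U$ be the space of forms
\[
q=A(\xi,\eta)s^2+B(\xi,\eta)st+C(\xi,\eta)t^2,\qquad A,B,C\in V_4,
\]
whose coefficients we give weight $1$. The group $G=\SL_2\times\SL_2$ acts on $U$, the first factor on $(\xi,\eta)$ and the second on $(s,t)$. The Jacobian of $y^2=q$ over the $(s,t)$-line is given by a point $\pi(q)=(f,g)\in V$. Here $f$ and $g$ are fixed nonzero multiples of the quadratic and the cubic invariant of $q$ as a quartic in $(\xi,\eta)$.

Put $h(q)=B^2-4AC\in V_8$. Let $\Sigma\subset V_1^{\otimes8}$ be the cone of decomposable tensors $l_1\otimes\dots\otimes l_8$. Multiplication identifies $\Sigma/\Sfrak_8$ with $V_8$, and we put $\hat U=U\times_{V_8}\Sigma$.

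\begin{proposition}\label{prop:conic}
We have $\Rcal^N\cong\CC[\hat U]^G$ as graded algebras with $\Sfrak_8$-action. In particular $\Rcal_1^N=\Rcal_3^N=0$, and $\Rcal_2^N$ is the sum of the Specht modules $(8)$ and $(4,4)$.
\end{proposition}

\begin{proof}
As $\Sigma$ is Cohen--Macaulay, $\hat U$ is finite and flat over $U$. Outside a subset of codimension two, $A,B,C$ have no common zero. They then generate all octics, so that $h$ is a submersion there. Since $\Sigma$ is normal, it follows that $\hat U$ is normal.

If $\pi(q)=0$, then $q$ has a triple root over $\CC(s/t)$. As $q$ is only quadratic in $(s,t)$, this root is constant. So $q$ is a null form for the first $\SL_2$. By Hilbert's criterion, the quotient $\hat U\git\SL_2$ by that factor is finite over $V$.

We determine its fiber over a general $v$. If $\pi(q)=v$, the double cover $y^2=q$ of $\PP^1\times\PP^1$ is a rational elliptic surface. It is isomorphic to its Jacobian $Y_v$, by an isomorphism that is unique up to sign and translation. The projection to the $(\xi,\eta)$-line is a conic bundle. Conversely, a conic bundle on $Y_v$ and the elliptic fibration present $Y_v$ as such a double cover, and this determines $q\in\pi^{-1}(v)$ up to the first $\SL_2$.

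Write the class of a conic as $2e+u+jF$, where $e$ is the zero section, $F$ the fiber and $u\in k^\perp\subset\Pic(S_v)$. Translations change $u$ by arbitrary elements of $2k^\perp$. The classes of $u$ that occur are the $135$ nonzero ones of norm divisible by $4$. So conic bundles up to translation correspond to subsystems of type $D_8$. The zeros of $h(q)$ are the eight singular conics, and the difference of the components of the $i$th one is $\pm2\eps_i$. A point of our fiber is thus a subsystem of type $D_8$ with an ordering of the pairs $\pm\eps_i$. This is the same as a marking modulo $N$. Hence $\hat U\git\SL_2=\tilde V/N$, and the first assertion follows.

The second $\SL_2$ acts on $U$ as $\mathrm{SO}_3$ acts on five vectors. Its invariants of degree $1,2,3$ are $0$, $\Sym^2V_4=V_8+V_4+V_0$ and $\wedge^3V_4=V_6+V_2$. The linear forms on $\Sigma$ have weight $2$, and their $\SL_2$-invariants form the Specht module $(4,4)$. This gives the second assertion.
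\end{proof}

Let $T\subset\SL_2$ be the diagonal torus and write $l_i=a_i\xi+b_i\eta$. Then $\Sigma\git T$ is a toric cone whose ring is generated by the $70$ monomials $\prod_{i\in I}a_i\prod_{i\notin I}b_i$ with $|I|=4$.

\begin{proposition}\label{prop:d8}
At a point of type $D_8$, the germ of $\hat X$ is isomorphic to that of $\CC\times\Sigma\git T$ at the origin. In particular, it has embedding dimension $71$.
\end{proposition}

\begin{proof}
Let $q_0=(\xi^2s+\eta^2t)^2$. Then $h(q_0)=0$, and $\pi(q_0)=(as^2t^2,bs^3t^3)\neq 0$ with $4a^3+27b^2=0$. Let $x\in\hat X$ lie over the image of $(q_0,0)\in\hat U$. It is of type $D_8$, and by \eqref{eq:d8} it suffices to treat this point.

If $(g_1,g_2)\in G$ fixes $q_0$, then $g_1$ preserves $\langle\xi^2,\eta^2\rangle$ and has determinant $1$ on it. So $g_1\in T$, and $g_2$ is determined by $g_1$ up to a sign, which acts trivially on $U$. The orbit of $q_0$ thus has dimension five. It is closed by Luna's criterion \cite{Lu2}: the stabilizer has the maximal torus of $G$ as its centralizer, and the orbit under that torus is closed. The map $h$ is a submersion at $q_0$ and vanishes on $\CC^\times Gq_0$. So a homogeneous invariant of positive weight that is nonzero at $q_0$, together with $h$, maps a slice at $q_0$ locally isomorphically to $\CC\times V_8$. By the slice theorem \cite{Lu1}, $\hat X/N$ has the asserted form at the image of $x$.

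It remains to show that the stabilizer of $x$ in $N$ is $\pm1$. We first check that $\Phi(x)$ is not the standard $D_8$. The element $\prod_{i<j}\det(l_i,l_j)$ of $\Rcal^N$ is anti-invariant under $\Sfrak_8$, so it vanishes on $H_\alpha$ for all $\alpha\in D_8$. If $\Phi(x)=D_8$, then by Corollary \ref{cor:phi} the images of the other $H_\alpha$ miss a neighborhood of $x$. For $q$ near $q_0$ with $\bar S_{\pi(q)}$ singular, $h(q)$ would then have a multiple root. But take $A=\xi^4$ and $B,C$ general. Then $t\mid f$ and $t^2\mid g$, so the surface is singular, whereas $B^2-4\xi^4C$ has simple roots.

Of the other $134$ subsystems of type $D_8$, $70$ belong to vectors $\sum_{i\in I}\pm\eps_i$ with $|I|=4$. Each of these singles out a splitting of $\{1,\dots,8\}$. As $\Sfrak_8$ fixes $(q_0,0)$, the system $\Phi(x)$ is not among them. The remaining $64$ belong to half-integral vectors and are permuted simply transitively by $N/\{\pm1\}$.
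\end{proof}

\section{The Coble map}

\begin{theorem}\label{thm:embed}
The Coble covariants define a closed embedding of $\hat X$ in $(\Ccal^{(2)}\oplus\Ccal^{(3)})^*-\{0\}$. Hence they embed $\Mcal^*_{m,1}$ in the weighted projective space $\Proj\Sym(\Ccal^{(2)}\oplus\Ccal^{(3)})$, and the algebra they generate contains $\Rcal_n$ for all large $n$.
\end{theorem}

By Corollary \ref{cor:phi} the map is finite, and the image of $x$ determines $\Phi(x)$. So we must show that the covariants separate points with the same $\Phi$, and that they generate the complete local ring of $\hat X$ at every point. At a stable point that ring is a subring of the complete local ring of a smooth slice of dimension $9$ in $\tilde V$. There it is enough to show that the differentials of the covariants have rank $9$ at a representative. We distinguish four cases.

\subsection*{Stable points without an $A_5$}
By Lemma \ref{lemma:2a4} we may assume that $\Phi$ is disjoint from the system \eqref{eq:2a4}. Choose the marking for which the $(-2)$-curves are positive. The surface is then the blowup of $S_5$ in four distinct points $p_5,\dots,p_8$. The quadruples that arise in this way form an open subset $P'\subset S_5^4$ with complement of codimension $>1$. Outside codimension two, $P'$ is an open subset of $P_8/\PGL_3$.

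The five conic bundles on $S_5$ embed it in $(\PP^1)^5$. Fix one of them, $c:S_5\to\PP^1$, and an index $i\ge5$. The roots in $\Pic(S_5)\oplus\ZZ e_i$ that are perpendicular to the fiber of $c$ form a system $\Theta$ of type $D_4$. Its three subsystems $\Psi_1,\Psi_2,\Psi_3$ of type $4A_1$ correspond to the singular fibers of $c$. The one for $L+L'$ is spanned by $L-e_i$, $L'-e_i$ and two roots of $A_4$.

The system $\Theta^\perp$ is also of type $D_4$, and it meets $A_4'$ in an $A_3$. Every $A_2$ in $D_4$ meets every $A_3$, so $\Phi\cap\Theta^\perp$ contains no $A_2$. Roots from different $4A_1$'s of $\Theta^\perp$ span an $A_2$. Hence there is a subsystem $\Psi_0\subset\Theta^\perp$ of type $4A_1$ that is disjoint from $\Phi$.

Apart from the common part that comes from $\Psi_0$, the divisor of $\Delta_{\Psi_0+\Psi_j}$ on $P'$ is the locus where $p_i$ lies on the $j$th singular fiber of $c$. So these three covariants do not all vanish at our point, and their ratios are coordinates for $c(p_i)$. We now let $c$ and $i$ vary. We find that the covariants of weight two determine the point of $P'$, and that their ratios have rank $8$ there. The covariants themselves thus have rank $9$.

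Two points of $\hat X$ with the same image therefore differ by a scalar $\lambda$ with $\lambda^2=1$. By Lemma \ref{lemma:2a4} some covariant of weight three is nonzero at them, so $\lambda=1$.

\subsection*{Stable points with an $A_5$}
Now $Y_v$ has a fiber of type $I_j$ with $j\ge6$, which we put at $s=0$. Near the node, the right hand side of the equation has a critical point $x_0(s)$ whose critical value is $O(s^6)$. Translate $x$ by a quadratic form so that $x_0(s)=O(s^3)$. After a substitution in $\SL_2$ the equation then reads
\[
y^2=x^3+(t^2+as^2)x^2+(2bt+\gamma s)s^3x+\delta s^6.
\]
Let $Z\cong\CC^4$ be the space of these equations. Its general member has a single singularity, of type $A_5$. The equations
\[
y^2=(tx+bs^3)^2+(x+u_1s^2)(x+u_2s^2)(x+u_3s^2),\qquad c^2=b^2+u_1u_2u_3,
\]
define a normal hypersurface $\hat Z\subset\CC^5$, with coordinates $u_1,u_2,u_3,b,c$. It is a Galois covering of $Z$ with group $\Sfrak_3\times\Sfrak_2$, which permutes the $u_i$ and changes the sign of $c$. The substitution $s\mapsto\lambda s$ shows that the $u_i$ have weight $2$ and that $b,c$ have weight $3$.

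\begin{lemma}\label{lemma:a5}
The map $\hat Z\to V$ lifts to a map $\iota:\hat Z\to\tilde V$. For a suitable subsystem $A_5$, its image meets the $\SL_2$-orbit of every stable $\tilde v$ with $\Phi(\tilde v)\supset A_5$. Moreover,
\[
\iota^*\Ccal^{(2)}=\langle u_1,u_2,u_3\rangle,\qquad\iota^*\Ccal^{(3)}=\langle b,c\rangle.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the monodromy group of the Picard lattice of the general member of $Z$. It preserves each branch at the node of the curve $s=0$, hence each $(-2)$-curve. So $\Gamma$ lies in $W(A_5^\perp)=W(A_2+A_1)$, a group of order $12$. On the other hand, the exceptional curves
\[
x=-u_is^2,\ y=tx+bs^3\qquad\text{and}\qquad x=0,\ y=cs^3
\]
are defined over the $\Gamma$-covering. So that covering is $\hat Z$ and $\Gamma=W(A_2+A_1)$. This gives a $\Gamma$-equivariant lift $\iota$.

After applying $\SL_2$ we have $\tilde v=w\iota(z)$ with $w\in W$. Both $A_5$ and $wA_5$ lie in $\Phi(\tilde v)$, so they are conjugate under the stabilizer of $\tilde v$. We may thus assume that $w$ lies in the normalizer $W(A_5)\times\Gamma\times\{\pm1\}$ of $A_5$. This group preserves $\SL_2\cdot\iota(\hat Z)$, which proves the second assertion.

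The spaces $\langle u_1,u_2,u_3\rangle$ and $\langle b,c\rangle$ are the parts of $\CC[\hat Z]$ of weight $2$ and $3$. Each is the sum of a trivial and a nontrivial irreducible $\Gamma$-module. The point $u_i=-1$, $b=1$, $c=0$ is fixed by $\Gamma$. Its discriminant is a multiple of $s^6(t+s)^3(2t+3s)^2(t-3s)$, so it has $\Phi=A_5+A_2+A_1$. A covariant whose subsystem is disjoint from $A_5+A_2+A_1$ therefore has a nonzero trivial component. If its subsystem is disjoint from $A_5$ and meets $A_2+A_1$, then the covariant is nonzero on $\hat Z$ and is not $\Gamma$-invariant.

Both kinds exist in both weights. For weight two, apply Lemma \ref{lemma:key} to $A_5+A_2+A_1$, once with $\alpha$ outside this system and once with $\alpha\in A_2$. For weight three, put $A_5$ on $\{4,\dots,9\}$ in the nine point model, and take one affine plane in which $123$ is not a line and one in which it is.
\end{proof}

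So the covariants embed $\hat Z$. Hence they separate the points in question, and they have rank at least $4$ along $\iota(\hat Z)$. For each $\alpha\in A_5$, Lemma \ref{lemma:key} gives a covariant that is a local equation for $H_\alpha$ at $\tilde v$. These covariants vanish on $\iota(\hat Z)$ and their differentials have rank $5$. The total rank is therefore $9$.

\subsection*{Points of type $2D_4$}
Consider the family
\[
y^2=(x-z_1st)(x-z_2st)(x-z_3st),\qquad z_1+z_2+z_3=0,
\]
in which the $z_i$ have weight $1$. For distinct $z_i$ the $(-2)$-curves span $k^\perp$ rationally, and the three ends of either $D_4$-diagram correspond to the $z_i$. So the family lifts to a map $\jmath:\CC^2\to\tilde V$. Let $W'\subset W$ be the group that preserves both summands of the resulting $2D_4$. Then $W'/W(2D_4)\cong\Sfrak_3$, and $\jmath$ is equivariant for the permutation action on the $z_i$. The substitution $(s,t)\mapsto(t,-s)$ interchanges the two singularities, so every point of $\hat X$ with this $\Phi$ lies in the image of $\jmath$.

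The three lines $z_i=z_j$ map to the points of type $D_8$ that belong to the three $D_8$'s containing $2D_4$. We may assume that one of these is the standard one, and that the two $D_4$'s have supports $1234$ and $5678$.

If $\Psi$ has weight $n$ and is disjoint from $2D_4$, then $\jmath^*\Delta_\Psi$ is a form of degree $n$. It vanishes on just those lines whose $D_8$ meets $\Psi$. Apply Lemma \ref{lemma:matching} to the pairs $15,26,37,48$. The $8A_1$ so obtained meets at least two of the three $D_8$'s, because these cover $E_8$. The $4A_2$ meets all three. So $\jmath^*\Ccal^{(2)}$ contains $(z_1-z_2)(z_1-z_3)$ and its permutations, and we find that
\begin{equation}\label{eq:plane}
\jmath^*\Ccal^{(2)}=\{\text{all quadratic forms}\},\qquad
\jmath^*\Ccal^{(3)}\ni\prod_{i<j}(z_i-z_j).
\end{equation}
These forms embed the complement of the three lines. In particular they separate its points.

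At such a point the orbit is closed and the stabilizer contains $T$. This torus acts on the deformation spaces of the two singularities with weights $\pm(2,4,4,6)$. By Lemma \ref{lemma:local} a slice in $\tilde V$ is therefore $\CC^2\times\hfrak(D_4)\times\hfrak(D_4)$, with $T$-weights $0,1,-1$. Its $T$-invariants are generated by coordinates on $\CC^2$ and by the products $\alpha\beta$ of two roots, one from each summand. The coordinates are supplied by \eqref{eq:plane}. Lemma \ref{lemma:matching}, applied to the pairs $12,56,37,48$, gives a covariant with leading term $\alpha\beta$, and $W(2D_4)$ produces all other such products. So the covariants generate the complete local ring of $T$-invariants, which is then also that of $\hat X$.

\subsection*{Points of type $D_8$}
Let $\Phi(x)$ be the standard $D_8$. Some covariant of weight two is nonzero at $x$, so separation follows from \eqref{eq:d8}.

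Each splitting $I\sqcup I'$ of $\{1,\dots,8\}$ into halves defines a $2D_4\subset D_8$, and hence a map $\jmath$ as above. It passes through $x$, say at a point with $z_1=z_2$. Let $\partial_I\in T_x\hat X$ be the image of $\partial/\partial z_1-\partial/\partial z_2$. An element of $N$ with an even number of sign changes in $I$ lies in $W(2D_4)$ and fixes $\partial_I$. Any other element of $N$ acts as the transposition of $z_1$ and $z_2$ and reverses $\partial_I$. So the $\partial_I$ belong to $35$ distinct nontrivial characters of $N$.

By \eqref{eq:plane}, each $\partial_I$ is nonzero on both $\Ccal^{(2)}$ and $\Ccal^{(3)}$. The Euler vector at $x$ is $N$-invariant and is nonzero on $\Ccal^{(2)}$. The differentials of $\Ccal^{(2)}$ and $\Ccal^{(3)}$ at $x$ thus span spaces of dimension at least $36$ and $35$. These lie in different eigenspaces of $-1\in\CC^\times$. By Proposition \ref{prop:d8} they span the cotangent space. This completes the proof of Theorem \ref{thm:embed}.\qed

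\begin{corollary}\label{cor:base}
The zero set of $\Ccal^{(2)}$ in $\Spec\Rcal$ consists of $960$ lines, each with a coordinate of weight $3$. The zero set of $\Ccal^{(3)}$ consists of $4320$ planes, each with two coordinates of weight $2$. The variety $\hat X$ is smooth at their general points.
\end{corollary}

\begin{proof}
The proof above shows that $\hat X$ is smooth at stable points, and that both zero sets lie in the $W$-translates of the image of $\hat Z$. There the first consists of the two lines $u_i=0$, $b=\pm c$, where $\Phi$ is of type $A_8$. The second consists of the three planes $b=c=u_1u_2u_3=0$. At their general point there is a fiber $I_8$ and a section of order two, so $\Phi$ is an $A_7$ contained in an $E_7$. The two lines are permuted transitively by $W(A_1)$ and the three planes by $W(A_2)$. Neither group normalizes the subsystem in question, so distinct lines or planes have distinct $\Phi$. Finally, $E_8$ has $960$ subsystems of type $A_8$ and $120\cdot36$ such subsystems of type $A_7$, and each kind forms a single orbit.
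\end{proof}

\section{Completeness}

\subsection*{Sections of low weight}
For cubic surfaces we use the following fact from \cite[\S\S4, 5]{CGL}, which rests on \cite{Fr}. The space $H^0(\Mcal^*_{m,3},\Ocal(1))$ has dimension $10$. It is spanned by the Coble covariants and is the Macdonald representation of $3A_2\subset E_6$.

\begin{lemma}\label{lemma:anti}
Fix a subsystem $A_2\subset E_8$. The space of $W(A_2)$-anti-invariants in $\Rcal_n$ is zero for $n=1,2$. For $n=3$ it is the Macdonald representation of $3A_2\subset E_6=A_2^\perp$.
\end{lemma}

\begin{proof}
Let $E_6$ be the root system of the first six points, and choose $\Psi=A_2+\Psi'$ with $\Psi'\subset E_6$ of type $3A_2$. An anti-invariant $F\in\Rcal_n$ vanishes on $H_\alpha$ for $\alpha\in A_2$. So for $n\le 3$ the rational function $F^3/\Delta_\Psi^n$ on $P_8$ has poles only along the divisors of the roots in $\Psi'$. For general $p_1,\dots,p_6$ it is then a rational function of $(p_7,p_8)\in\PP^2\times\PP^2$ without poles, hence a constant. If $n<3$, it vanishes along the divisors of the roots in $A_2$, and so $F=0$.

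If $n=3$, then $F/\Delta_\Psi$ descends to $P_6/\PGL_3$. Its poles are at most simple and lie on the divisors of the roots in $\Psi'$. Its product with the Coble covariant of $\Psi'$ is thus a section of $\Ocal(1)$ on $\Mcal^*_{m,3}$. So the anti-invariants form a space of dimension at most $10$. This space contains all the $\Delta_{A_2+\Psi'}$, and Proposition \ref{prop:macdonald} identifies their span.
\end{proof}

\begin{theorem}\label{thm:complete}
We have $\Rcal_1=0$, $\Rcal_2=\Ccal^{(2)}$ and $\Rcal_3=\Ccal^{(3)}$. The last two are irreducible representations of $W$ of dimension $50$ and $175$.
\end{theorem}

\begin{proof}
We restrict $\Rcal_n$, $n\le 3$, to $W(D_8)$. The irreducible representations of this group on which $-1$ acts trivially are labeled by unordered pairs $\{\lambda,\mu\}$ of partitions of even size with $|\lambda|+|\mu|=8$, where a pair with $\lambda=\mu$ splits in two. The group $N$ acts trivially if one partition is empty, and has no invariants otherwise. By Pieri's rule, the $W(A_2)$-anti-invariants form the representation of $W(D_5)$ that is obtained by removing, in all possible ways, three boxes from distinct rows.

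By Lemma \ref{lemma:anti}, all constituents of $\Rcal_1$ and $\Rcal_2$ have at most two rows in total. Now let $n=3$. A $3A_2$ meets $D_5\subset E_6$ in an $A_2+2A_1$ \cite[\S4]{CGL}. Taking leading terms along the line fixed by $W(D_5)$, we see that the anti-invariants map onto the Macdonald representation of $A_2+2A_1\subset D_5$. This is $\{(2,2),(1)\}$. It has dimension $10$, so the map is an isomorphism. Thus exactly one constituent $\{\lambda,\mu\}$ of $\Rcal_3$ has more than two rows, and both its partitions are nonempty. Suppose it had four rows or more. Then the three boxes could be divided between $\lambda$ and $\mu$ in two ways that differ by one box, and these cannot both leave the sizes $4$ and $1$. So it has three rows and equals $\{(3,3),(2)\}$.

Together with Proposition \ref{prop:conic} this gives
\[
\Rcal_1=M_1,\quad \Rcal_2=\{(8),\emptyset\}+\{(4,4),\emptyset\}+M_2,\quad \Rcal_3=\{(3,3),(2)\}+M_3,
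\]
where each $M_n$ is a sum of copies of $\{(6),(2)\}$ and $\{(4),(4)\}^\pm$.

The elements $\sigma=s_{\eps_1-\eps_2}s_{\eps_3-\eps_4}$ and $\sigma'=s_{\eps_1-\eps_2}s_{\eps_1+\eps_2}$ are conjugate in $W$. So they have the same trace on every representation of $W$. Their traces on the constituents above are as follows.
\[
\begin{array}{c|ccccc}
&\{(8),\emptyset\}&\{(4,4),\emptyset\}&\{(3,3),(2)\}&\{(6),(2)\}&\{(4),(4)\}^\pm\\ \hline
1&1&14&140&28&35\\
\sigma&1&2&8&8&7\\
\sigma'&1&14&20&4&-5
\end{array}
\]
The differences are $0,-12,-12,4,12$. Hence $M_1=0$. The vectors $\partial_I$ of the previous section show that $\Ccal^{(2)}$ and $\Ccal^{(3)}$ each contain a constituent $\{(4),(4)\}^\pm$. So $M_2$ and $M_3$ consist of just that constituent, and the dimensions are $1+14+35$ and $140+35$.

The trace condition also forces $\Ccal^{(2)}$ to contain $\{(4,4),\emptyset\}$ and $\Ccal^{(3)}$ to contain $\{(3,3),(2)\}$. Finally, $\Ccal^{(2)}$ contains the trivial constituent, because it does not vanish at a point fixed by $W(D_8)$.
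\end{proof}

\subsection*{The Hilbert series}

\begin{theorem}\label{thm:hilbert}
The variety $\Mcal^*_{m,1}$ is a log terminal Fano variety of anticanonical degree $136$. The ring $\Rcal$ is Gorenstein and has the Hilbert series
\[
\frac{p(t)}{(1-t)^6(1-t^2)^2(1-t^3)}=1+50t^2+175t^3+1107t^4+4270t^5+\cdots,
\]
where $p$ is the polynomial of degree $12$ with coefficients
\[
1,\,-6,\,63,\,-134,\,699,\,-532,\,1450,\,-532,\,699,\,-134,\,63,\,-6,\,1.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:points} we have $\omega_X=\Ocal_X(-1)$, so the canonical module of $\Rcal$ is $\Rcal(-1)$. We have seen that $\hat X$ has only toric singularities. Hence $X$ is log terminal. By Kawamata--Viehweg vanishing and Serre duality, $H^i(\Ocal_X(n))=0$ for $0<i<8$ and all $n$. So $\Rcal$ is Cohen--Macaulay, hence Gorenstein, and its Hilbert series satisfies $H(1/t)=-tH(t)$.

The ring $\Rcal$ is finite over a ring generated in weights $2$ and $3$. So $H$ has poles only at $\pm 1$ and at the primitive cube roots of unity $\omega^{\pm1}$. The homology of the Koszul complex of $\Rcal$ on $\Ccal^{(3)}$ is supported on the planes of Corollary \ref{cor:base}. By Theorem \ref{thm:embed}, each plane is cut out transversally at its general point by $7$ covariants of weight $3$. The same holds for $\Ccal^{(2)}$, the lines, and $8$ covariants of weight $2$. Taking Euler characteristics, we find the leading terms
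\[
H(t)\sim\frac{4320}{(1-t^2)^2(1-t^3)^7}\ \ (t\to-1),\qquad
H(t)\sim\frac{960}{(1-t^3)(1-t^2)^8}\ \ (t\to\omega).
\]
So $H$ has the stated form for a palindromic polynomial $p$ of degree $12$ with $p(-1)=4320$ and $p(\omega)=960$.

By the Molien--Weyl formula, the Hilbert series of $\Scal$ is
\[
\frac1{2\pi}\int_{-\pi}^{\pi}\frac{(1-\cos\phi)\,d\phi}{\prod_{|j|\le2}(1-t^2e^{ij\phi})\prod_{|j|\le3}(1-t^3e^{ij\phi})}.
\]
The substitution $\phi=(1-t)x$ shows that the coefficient of $(1-t)^{-9}$ in it is
\[
\frac1{864\pi}\int_{-\infty}^\infty\frac{x^2\,dx}{(1+x^2)^2(4+x^2)(9+x^2)(9+4x^2)}=\frac1{864}\cdot\frac{17}{50400}.
\]
The rank of $\Rcal$ over $\Scal$ is $|W|/2=8\cdot864\cdot50400$. So $X$ has degree $136$, and $p(1)=12\cdot136$.

Theorem \ref{thm:complete} gives the first four coefficients $1,-6,63,-134$ of $p$. The values at $1,-1,\omega$ then yield, for the next three,
\[
2p_4+2p_5+p_6=1784,\quad 2p_4-2p_5+p_6=3912,\quad p_6-p_4-p_5=1283.
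\]
Hence $p_4=699$, $p_5=-532$ and $p_6=1450$.
\end{proof}

\subsection*{The degree two case}

\begin{theorem}\label{thm:two}
The ring $\bigoplus_nH^0(\Mcal^*_{m,2},\Ocal(n))$ is generated by the Coble covariants. In particular, the Coble system is complete, and it defines a projectively normal closed embedding of $\Mcal^*_{m,2}$ in $\PP^{14}$.
\end{theorem}

\begin{proof}
Call this ring $R$, and let $R'$ be the subring generated by the Coble covariants. It is the coordinate ring of the G\"opel variety. By \cite[\S5]{CGL} the Coble system has no base points and defines a birational map. (The absence of base points also follows from Lemma \ref{lemma:e7}, since every point is represented by a surface whose singularities are all of type $A_1$ or $A_2$, or else are of type $2A_3$, $2A_3+A_1$ or $A_7$.) So $R$ is finite over $R'$ and has the same field of fractions.

By \cite[Theorem 5.1]{RSSS} and \cite{FS}, the ring $R'$ is Gorenstein with Hilbert series
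\[
(1+8t+36t^2+85t^3+36t^4+8t^5+t^6)/(1-t)^7.
\]
Its canonical module is therefore $R'(-1)$. By duality for a finite extension, the canonical module of $R$ is $\operatorname{Hom}_{R'}(R,R'(-1))=\mathfrak c(-1)$, where $\mathfrak c\subset R'$ is the conductor. By Proposition \ref{prop:points} this module is $R(-1)$. So $\mathfrak c$ has a nonzero element of degree zero, which means that $R=R'$.
\end{proof}

\begin{question}
Do the Coble covariants also generate all of $\Rcal$ in degree one? By Corollary \ref{cor:base}, eight general elements of $\Ccal^{(2)}$ and one of $\Ccal^{(3)}$ form a system of parameters. The quotient of $\Rcal$ by them has the Hilbert series $(1+t)^6p(t)$. So only the weights $4\le n\le18$ need to be examined.
\end{question}

\end{document}
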